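\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\dvg}{div}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Locating spikes without regularity theory]{Locating
concentration points of quasi-linear elliptic equations
without regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Secchi and Squassina
on the points at which solutions of a singularly perturbed
quasi-linear equation can concentrate. The necessary condition comes
from comparing a weak solution with its translates in a convex
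functional, and no pointwise estimate on the solution or on its
gradient is needed. We also prove that the ground-state function is
differentiable wherever the limiting problem has a unique solution,
as the last assertion of the theorem requires.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Fix $n\geq 3$ and $1<p<n$. We are concerned with the behavior,
as $\eps\to0^+$, of the solutions of
\begin{equation}
\label{problem}
\tag{$P_\eps$}
\begin{cases}
-\eps^p\dvg(\alpha(x)\nabla\beta(\nabla u))
+V(x)u^{p-1}=K(x)f(u) & \text{in $\R^n$}\\
u>0 & \text{in $\R^n$}.
\end{cases}
\end{equation}
The coefficients $\alpha,V,K$ are positive $C^1$ functions with bounded
gradients; $\alpha$ and $K$ are bounded, and $\alpha$ and $V$ have
positive infimum. The integrand $\beta\in C^1(\R^n)$ is convex and
positively $p$-homogeneous, with
\[
\nu|\xi|^p\leq\beta(\xi)\leq c_1|\xi|^p,\qquad
|\nabla\beta(\xi)|\leq c_2|\xi|^{p-1}
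\]
for some $\nu,c_1,c_2>0$. In particular,
\begin{equation}
\label{euler}
\nabla\beta(\xi)\cdot\xi=p\beta(\xi)\geq p\nu|\xi|^p.
\end{equation}
The function $f$ is continuous, and is extended by zero to $s\leq0$.
With $F(s)=\int_0^sf(t)\,dt$ and $p^*=np/(n-p)$, there are
$q\in(p,p^*)$ and $\vartheta>p$ for which
\begin{gather*}
f(s)=o(s^{p-1})\ \text{ as $s\to0^+$},\qquad
f(s)=o(s^{q-1})\ \text{ as $s\to+\infty$},\\
0<\vartheta F(s)\leq f(s)s\quad\text{for $s>0$}.
\end{gather*}
These are the assumptions of Secchi and Squassina~\cite{ss}, except that
they also take $\beta$ strictly convex and $f$ of class $C^1$.
By a solution of~\eqref{problem} we mean an element of
\[
W_V(\R^n):=\Big\{u\in W^{1,p}(\R^n):\ \int_{\R^n}V|u|^p\,dx<\infty\Big\}
\]
that is positive a.e.\ and satisfies the equation in the sense of
distributions. By density, every element of $W_V(\R^n)$ is then an
admissible test function. Blowing up at a point $z$ leads to the
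limiting problem in $W^{1,p}(\R^n)$,
\begin{equation}
\label{limprob}
\tag{$P_z$}
\begin{cases}
-\alpha(z)\dvg(\nabla\beta(\nabla v))+V(z)v^{p-1}=K(z)f(v)
& \text{in $\R^n$}\\
v>0 & \text{in $\R^n$},
\end{cases}
\end{equation}
whose least energy is denoted by $\Sigma(z)$.

For semi-linear equations, restrictions on the points where solutions
can concentrate go back to~\cite{abc,wang,wangzeng}; see
also~\cite{pompsec}. The main theorem of~\cite{ss} (Theorem~2.6 there,
Theorem~\ref{mainth} below) treats~\eqref{problem}. It states that at a
concentration point $z_0$: (a) the gradients of $\alpha,V,K$ are linearly
dependent; (b) $z_0$ belongs to the set $\mathfrak C$ of
Definition~\ref{defs}; (c) $\nabla\Sigma(z_0)$ exists and vanishes if
$(P_{z_0})$ has only one solution up to translations. The proof
in~\cite{ss} goes through Serrin's local estimates~\cite{serrin}, the
$C^1_{\rm loc}$ convergence of the rescaled solutions, and the extension
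of the Pucci-Serrin identity~\cite{ps} to locally Lipschitz solutions
due to Degiovanni, Musesti and Squassina~\cite{dms}.

Our purpose is to prove the theorem with none of these three tools.
Once the right-hand side $Kf(u)$ is frozen, a solution $u$ minimizes a
convex functional. The derivative of this functional along the
translates of $u$ must vanish, and this is already the identity
behind (a) and (b). The derivative exists as soon as
$f(u)\in L^{p/(p-1)}(\R^n)$, which follows from one choice of test
function, without iteration.

Domain variations are a known route to Poho\v zaev identities, see
Wagner~\cite{wagner}. Yan and Zhou used them for weak solutions of
$p$-Laplace equations (see the accounts in~\cite{weizhou}
and~\cite[Appendix~A]{zhang}), and Wei and Zhou~\cite{weizhou} apply
them to the frozen functional for $C^1$ solutions. This is the closest
earlier argument, and the device is not ours. A related method, based on
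convexity and difference quotients, is used by Anthal and
Garain~\cite{ag} for constant coefficients; for nonlinearities such as
ours they assume the solution to be bounded. What we add is that the
integrability above can replace both $C^1$ regularity and boundedness,
and that on $\R^n$ one may translate with no cut-off, even if $V$ is
unbounded.

Assertion (c) also requires the derivatives of $\Sigma$ to exist, a
point that is stated without proof in~\cite{ss}. We prove it in
Section~\ref{sec:sigma}, which is not needed for (a) and (b). The
starting point is the constrained problem of~\cite{cgm,berlio}, used for
quasi-linear equations in~\cite{bjm,js}. Beyond integration theory and
calculus in Sobolev spaces, the proofs use only the inequalities of
Sobolev and Poincar\'e and Rellich's theorem.

\section{The Quasi-linear Case}

Integrals are over $\R^n$ unless otherwise indicated, $\|\cdot\|_r$ is
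the norm of $L^r(\R^n)$, and $p'=p/(p-1)$.

\subsection{Definitions and properties of weak solutions}
Write the energy of~\eqref{limprob} as $I_z=\alpha(z)A-B_z$, where
\[
A(v):=\int\beta(\nabla v),\qquad
B_z(v):=K(z)\int F(v)-\frac{V(z)}p\int|v|^p
\]
are $C^1$ functionals on $W^{1,p}(\R^n)$. Its gradient in the
parameter $z$ is
\begin{equation}
\label{gradz}
\nabla_zI_z(v)=\nabla\alpha(z)\int\beta(\nabla v)
+\nabla V(z)\int\frac{|v|^p}p-\nabla K(z)\int F(v).
\end{equation}
The following notions are those of~\cite{ss}.

\begin{definition}
\label{defs}
Let $G(z)$ be the set of solutions of~\eqref{limprob}, translates being
identified. The ground-state function is
$\Sigma(z):=\min_{v\in G(z)}I_z(v)$. The set $\mathfrak C$ of
weak-concentration points consists of those $z$ for which
\[
\inf_{v\in G(z)}\nabla_zI_z(v)\cdot e\leq0\leq
\sup_{v\in G(z)}\nabla_zI_z(v)\cdot e\quad\text{for every $e\in\R^n$}.
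\]
\end{definition}

We shall see in Proposition~\ref{sigma} that the minimum exists. The
test functions in the next two lemmas are due to Brezis and
Kato~\cite{bk} and to Moser~\cite{moser}, respectively.

\begin{lemma}
\label{integrable}
If $u$ solves~\eqref{problem}, then $f(u)\in L^{p'}(\R^n)$.
\end{lemma}
\begin{proof}
For $k>0$ put $u_k=\min\{u,k\}$, $\varphi=uu_k^{p'}$ and
$w=uu_k^{p'/p}$. Both $\varphi$ and $w$ belong to $W_V(\R^n)$, and
$|\nabla w|^p\leq C\,\nabla\beta(\nabla u)\cdot\nabla\varphi$
by~\eqref{euler}. Test the equation with $\varphi$ and discard the term
containing $V$. Since $f(u)\varphi\leq Cu^{p^*-p}w^p$ where $u\geq1$,
the inequalities of Sobolev and H\"older give, for $M\geq1$,
\[
\|w\|_{p^*}^p\leq C\int f(u)\varphi
\leq CM^{p'}\int f(u)u
+C\Big(\int_{\{u>M\}}u^{p^*}\Big)^{p/n}\|w\|_{p^*}^p,
\]
with $C$ independent of $k$ and $M$. Fix $M$ so large that the last term
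can be absorbed, and let $k\to\infty$. This gives $u^{p'}\in L^{p^*}$,
and we conclude because $f(s)^{p'}\leq C(s^p+s^{p'p^*})$.
\end{proof}

\begin{lemma}
\label{positive}
If $v\geq0$, $v\neq0$ and $I_z'(v)=0$, then $v\in G(z)$.
\end{lemma}
\begin{proof}
Otherwise there is a ball $U$ in which both $\{v=0\}$ and $\{v>0\}$ have
positive measure. Take $0\leq\eta\in C_c^1(\R^n)$ equal to $1$ on $U$,
and put $\ell_\delta=\log(1+v/\delta)$ for $\delta>0$. Testing with
$\eta^p(v+\delta)^{1-p}$ and using~\eqref{euler} and $f\geq0$, we get
\[
\int\eta^p|\nabla\ell_\delta|^p\leq
C\int\eta^{p-1}|\nabla\ell_\delta|^{p-1}|\nabla\eta|+C\int\eta^p.
\]
Thus $\nabla\ell_\delta$ stays bounded in $L^p(U)$ as $\delta\to0$. So
does $\ell_\delta$, by Poincar\'e's inequality, as it vanishes on
$\{v=0\}$. But $\ell_\delta\uparrow\infty$ on $\{v>0\}$.
\end{proof}

We come to the variational identity. For (a) and (b) only constant
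fields $X$ are needed, and then the functions $u_t$ in the proof are
just translates of $u$.

\begin{proposition}
\label{identity}
Let $u$ solve~\eqref{problem}, and let $X\in C^1(\R^n,\R^n)$ be bounded
together with $DX$. Then
\begin{multline}
\label{ident}
\int\Big[\eps^p\dvg(\alpha X)\beta(\nabla u)+\dvg(VX)\frac{u^p}p
-\dvg(KX)F(u)\Big]\\
=\eps^p\int\alpha\,\nabla\beta(\nabla u)\cdot(DX)^T\nabla u.
\end{multline}
\end{proposition}
\begin{proof}
The equation says that $u$ is a critical point, hence a minimizer, of
the convex functional
\[
\Psi(v):=\int\Big[\eps^p\alpha\beta(\nabla v)+V\frac{|v|^p}p\Big]
-\int Kf(u)v,\qquad v\in W_V(\R^n).
\]
For small $|t|$ the map $\phi_t(x)=x+tX(x)$ is a diffeomorphism of
$\R^n$, and $V(\phi_t)\leq V+C|t|\leq2V$. Hence
$u_t:=u\circ\phi_t^{-1}\in W_V(\R^n)$, and a change of variables gives
\begin{align*}
\Psi(u_t)={}&\int\Big[\eps^p\alpha(\phi_t)
\beta\big((D\phi_t)^{-T}\nabla u\big)+V(\phi_t)\frac{u^p}p\Big]
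\det D\phi_t\\
&-\int Kf(u)u_t.
\end{align*}
The first integrand has $t$-derivative bounded by
$C(|\nabla u|^p+Vu^p)$, so we may differentiate under the integral sign.
As for the second integral, $(u_t-u)/t\to-X\cdot\nabla u$ in $L^p$. This
is clear for functions in $C_c^\infty$, and it extends to $W^{1,p}$ by
density, since integration along the segments $[x,\phi_t(x)]$ gives
$\|v\circ\phi_t^{-1}-v\|_p\leq C|t|\|\nabla v\|_p$. By
Lemma~\ref{integrable}, then, $t\mapsto\Psi(u_t)$ is differentiable at
its minimum point $t=0$, and
\begin{align*}
0={}&\int\Big[\eps^p\dvg(\alpha X)\beta(\nabla u)
-\eps^p\alpha\nabla\beta(\nabla u)\cdot(DX)^T\nabla u
+\dvg(VX)\frac{u^p}p\Big]\\
&+\int KX\cdot f(u)\nabla u.
\end{align*}
Finally $f(u)\nabla u\in L^1$, so the chain rule for $F(\min\{u,k\})$
shows, as $k\to\infty$, that $F(u)\in W^{1,1}(\R^n)$ with gradient
$f(u)\nabla u$. The last integral therefore equals
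$-\int\dvg(KX)F(u)$.
\end{proof}

\subsection{The ground-state function}
\label{sec:sigma}
Put $\gamma=n/(n-p)>1$ and
\[
\mathcal M:=\{w\in W^{1,p}(\R^n):\ w\geq0,\ A(w)=1\},\qquad
m(z):=\sup_{\mathcal M}B_z.
\]
The growth conditions give
$K(z)F(s)\leq\frac{V(z)}{2p}|s|^p+C\min\{|s|^q,|s|^{p^*}\}$. By
Sobolev's inequality,
\begin{equation}
\label{coercive}
B_z(v)+c\|v\|_p^p\leq C\min\big\{\|v\|_q^q,\,A(v)^\gamma\big\},
\end{equation}
with $c,C>0$ locally uniform in $z$. Hence $m(z)<\infty$. The dilation
$v\mapsto v(\cdot/t)$ multiplies $A$ by $t^{n-p}$ and $B_z$ by $t^n$, so
it preserves $B_z/A^\gamma$. Since $F(s)\geq F(1)s^\vartheta$ for
$s\geq1$, the functional $B_z$ is positive at large multiples of any
element of $\mathcal M$, and so $m(z)>0$. As $B_z(v)\leq B_z(v^+)$ and
$A(v^+)\leq A(v)$, dilation also gives
\begin{equation}
\label{sharp}
B_z(v)\leq m(z)A(v)^\gamma\quad\text{for every $v\in W^{1,p}(\R^n)$}.
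\end{equation}

The next proof follows the concentration-compactness scheme of
Lions~\cite{lions}. We split the sequence along a barrier lying above
its weak limit, so that neither symmetrization nor pointwise convergence
of the gradients is needed.

\begin{lemma}
\label{compact}
Let $w_j\in\mathcal M$ and $B_z(w_j)\to m(z)$. After translations, a
subsequence converges in $L^p\cap L^q$ to some $w\in\mathcal M$ with
$B_z(w)=m(z)$.
\end{lemma}
\begin{proof}
By~\eqref{coercive}, $(w_j)$ is bounded in $W^{1,p}$ and
$\liminf_j\|w_j\|_q>0$. Summing Sobolev's inequality over the unit
lattice cubes $Q$ gives
\[
\|w_j\|_q^q\leq C\|w_j\|_{W^{1,p}}^p\sup_Q\|w_j\|_{L^q(Q)}^{q-p}.
\]
By Rellich's theorem we may thus assume, after translating, that
$w_j\to w\neq0$ weakly in $W^{1,p}$ and a.e.

Let $\psi=w+e^{-|x|}$ and $r_j=(w_j-\psi)^+$, and let $\chi_j$ be the
characteristic function of $\{w_j>\psi\}$. Then $\chi_j\to0$ a.e., and
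dominated convergence yields
\begin{align*}
(1-\chi_j)w_j&\to w, & \chi_jw_j-r_j&=\chi_j\psi\to0
&&\text{in $L^p\cap L^q$},\\
(1-\chi_j)\nabla w_j&\rightharpoonup\nabla w, &
\chi_j\nabla w_j-\nabla r_j&=\chi_j\nabla\psi\to0
&&\text{in $L^p$};
\end{align*}
for the weak limit, note that $\chi_j\zeta\to0$ in $L^{p'}$ for each
$\zeta\in L^{p'}$. The maps $B_z$ and $\xi\mapsto\int\beta(\xi)$ are
Lipschitz on bounded subsets of $L^p\cap L^q$ and of $L^p$ respectively,
and the second is weakly lower semicontinuous. Splitting the integrals
according to the value of $\chi_j$, we obtain
\[
B_z(r_j)\to m(z)-B_z(w),\qquad\limsup_jA(r_j)\leq1-A(w).
\]
By~\eqref{sharp}, it follows that $1\leq A(w)^\gamma+(1-A(w))^\gamma$.
Since $\gamma>1$ and $0<A(w)\leq1$, this forces $A(w)=1$. Then
$A(r_j)\to0$ and $\lim_jB_z(r_j)\geq0$, so $r_j\to0$ in $W^{1,p}$
by~\eqref{coercive}. Hence $w_j\to w$ in $L^p\cap L^q$ and
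$B_z(w)=m(z)$.
\end{proof}

\begin{proposition}
\label{sigma}
The following facts hold:
\begin{itemize}
\item[(i)] for every $z\in\R^n$ the minimum defining $\Sigma(z)$ exists,
and
\begin{equation}
\label{formula}
\Sigma(z)=\frac pn\,\alpha(z)a(z),\quad\text{where}\quad
a(z):=\Big(\frac{\alpha(z)}{\gamma\,m(z)}\Big)^{\frac1{\gamma-1}};
\end{equation}
\item[(ii)] if $G(z_0)=\{v_0\}$, then $\Sigma$ is differentiable at
$z_0$ and $\nabla\Sigma(z_0)=\nabla_zI_{z_0}(v_0)$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $v\in G(z)$. Apply Proposition~\ref{identity} with $\eps=1$,
constant coefficients and $X(x)=T(x/R)x$, where $T\in C_c^1(\R^n)$
equals $1$ near the origin. As $R\to\infty$, the matrix $DX$ tends to
the identity pointwise and boundedly, whence $nI_z(v)=p\alpha(z)A(v)$.
Equivalently,
\begin{equation}
\label{poho}
\alpha(z)A(v)=\gamma B_z(v).
\end{equation}
By~\eqref{sharp} we get $A(v)\geq a(z)$, that is,
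$I_z(v)\geq\frac pn\alpha(z)a(z)$.

Conversely, let $w$ be any maximizer of $B_z$ on $\mathcal M$; there is
one by Lemma~\ref{compact}. Its dilate $v$ with $A(v)=a(z)$ gives
equality in~\eqref{sharp}, so it minimizes $m(z)A^\gamma-B_z$. Thus
\[
0=\gamma m(z)a(z)^{\gamma-1}A'(v)-B_z'(v)=I_z'(v).
\]
By Lemma~\ref{positive}, $v\in G(z)$, and
$I_z(v)=\frac pn\alpha(z)a(z)$.

(ii) By the last paragraph, the only maximizer of $B_{z_0}$ on
$\mathcal M$, up to translations, is the dilate $w_0\in\mathcal M$ of
$v_0$. We now use the standard argument for differentiating a
maximum~\cite{danskin}. Let $z_j\to z_0$, and let $w_j$ maximize
$B_{z_j}$ on $\mathcal M$. Then
\begin{equation}
\label{sandwich}
(B_{z_j}-B_{z_0})(w_0)\leq m(z_j)-m(z_0)\leq(B_{z_j}-B_{z_0})(w_j).
\end{equation}
By~\eqref{coercive}, $(w_j)$ is bounded in $W^{1,p}$. So both ends
of~\eqref{sandwich} tend to zero, and $B_{z_0}(w_j)\to m(z_0)$.
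Lemma~\ref{compact}, applied to every subsequence, shows that
$\int w_j^p\to\int w_0^p$ and $\int F(w_j)\to\int F(w_0)$. Both ends
of~\eqref{sandwich} are therefore
$\nabla_zB_{z_0}(w_0)\cdot(z_j-z_0)+o(|z_j-z_0|)$, and $m$ is
differentiable at $z_0$ with gradient $\nabla_zB_{z_0}(w_0)$. Since
$A(v_0)=a(z_0)$ and $B_z(v_0)=a(z_0)^\gamma B_z(w_0)$ for every $z$,
differentiation of~\eqref{formula} gives
\begin{equation}
\label{gradsigma}
\nabla\Sigma(z_0)=a(z_0)\nabla\alpha(z_0)
-a(z_0)^\gamma\,\nabla_zB_{z_0}(w_0)=\nabla_zI_{z_0}(v_0),
\end{equation}
as claimed.
\end{proof}

\subsection{Necessary conditions at a peak-point}
We can now prove \cite[Theorem~2.6]{ss}.

\begin{theorem}
\label{mainth}
Let $z_0\in\R^n$ and $\eps_h\to0^+$, and let $u_{\eps_h}$ solve
$(P_{\eps_h})$. Suppose that
\begin{equation}
\label{concentration}
v_h:=u_{\eps_h}(z_0+\eps_h\,\cdot\,)\to v_0\neq0
\quad\text{strongly in $W^{1,p}(\R^n)$}.
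\end{equation}
Then $v_0\in G(z_0)$ and $\nabla_zI_{z_0}(v_0)=0$. Consequently:
\begin{itemize}
\item[(a)] $\nabla\alpha(z_0)$, $\nabla V(z_0)$ and $\nabla K(z_0)$ are
linearly dependent;
\item[(b)] $z_0\in\mathfrak C$;
\item[(c)] if $G(z_0)=\{v_0\}$, then $\Sigma$ is differentiable at $z_0$
and $\nabla\Sigma(z_0)=0$.
\end{itemize}
\end{theorem}
\begin{proof}
By~\eqref{concentration} and the growth conditions, $\beta(\nabla v_h)$,
$v_h^p$ and $F(v_h)$ converge in $L^1(\R^n)$, and
$\nabla\beta(\nabla v_h)$, $v_h^{p-1}$ and $f(v_h)$ converge in
$L^1_{\rm loc}(\R^n)$, to the same expressions in $v_0$. We may thus
pass to the limit, in the sense of distributions, in
\[
-\dvg\big(\alpha(z_0+\eps_hx)\nabla\beta(\nabla v_h)\big)
+V(z_0+\eps_hx)v_h^{p-1}=K(z_0+\eps_hx)f(v_h).
\]
So $I_{z_0}'(v_0)=0$, and $v_0\in G(z_0)$ by Lemma~\ref{positive}.
Taking constant fields $X$ in~\eqref{ident} and rescaling, we find
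\begin{multline*}
\int\Big[\nabla\alpha(z_0+\eps_hx)\beta(\nabla v_h)
+\nabla V(z_0+\eps_hx)\frac{v_h^p}p\\
-\nabla K(z_0+\eps_hx)F(v_h)\Big]\,dx=0.
\end{multline*}
The gradients of the coefficients are bounded and continuous, so in the
limit $\nabla_zI_{z_0}(v_0)=0$. This gives (a), because the integrals
in~\eqref{gradz} are positive for $v=v_0$. It gives (b) on choosing
$v=v_0$ in Definition~\ref{defs}, and (c) by
Proposition~\ref{sigma}(ii).
\end{proof}

\begin{remark}
In~\cite{ss} the hypothesis is written as
$u_{\eps_h}=v_0((\cdot-z_0)/\eps_h)+o(1)$ in $W_V(\R^n)$, and it is used
in the form $v_h\to v_0$ in $W_V(\R^n)$, which
implies~\eqref{concentration}. The remainder does have to be measured
after rescaling: for bounded $V$, the function
$v_0((\cdot-z_0)/\eps_h)$ itself tends to zero in $W_V(\R^n)$, wherever
$z_0$ is.
\end{remark}

\begin{remark}
The set $G(z)$ does not change if solutions are required to be
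continuous and positive everywhere. Indeed, each $v\in G(z)$ satisfies
$\dvg(\nabla\beta(\nabla v))=d(x)v^{p-1}$ with $|d|\leq C(1+v^{q-p})$,
so that $d\in L^r_{\rm loc}$ for some $r>n/p$. Nonnegative weak
solutions of such equations are continuous and obey Harnack's
inequality~\cite{serrin}. This only reconciles the two conventions, and
plays no role in the proofs.
\end{remark}

\section{The Case of a Least Energy Profile}

For semi-linear equations, \cite[Theorem~3.6]{ss} replaces the
uniqueness in (c) by a least energy condition, and the gradient by the
Clarke subdifferential~\cite{clarke}. Under
hypothesis~\eqref{concentration}, formula~\eqref{formula} gives the same
conclusion for all $p$ and $\beta$, with no monotonicity assumption on
$f(s)/s^{p-1}$. We do not discuss the separate question of
deducing~\eqref{concentration} from the pointwise notion of
concentration used in that theorem. Recall that, for $\Sigma$ locally
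Lipschitz, $0\in\partial\Sigma(z_0)$ means that
\begin{equation}
\label{clarke}
\limsup_{z\to z_0,\ \lambda\to0^+}
\frac{\Sigma(z+\lambda e)-\Sigma(z)}\lambda\geq0
\quad\text{for every $e\in\R^n$}.
\end{equation}

\begin{corollary}
The function $\Sigma$ is locally Lipschitz. If, in
Theorem~\ref{mainth}, $I_{z_0}(v_0)=\Sigma(z_0)$, then
$0\in\partial\Sigma(z_0)$.
\end{corollary}
\begin{proof}
As a function of $(V(z),K(z))\in(0,\infty)^2$, the number $m(z)$ is a
finite supremum of linear functions, so it is convex and locally
Lipschitz. The first assertion follows from~\eqref{formula}.

If $I_{z_0}(v_0)=\Sigma(z_0)$, then $A(v_0)=a(z_0)$, and by~\eqref{poho}
the dilate $w_0\in\mathcal M$ of $v_0$ satisfies $B_{z_0}(w_0)=m(z_0)$.
For $z$ near $z_0$, define $\sigma(z)$ by~\eqref{formula} with
$B_z(w_0)$ in place of $m(z)$. Then $\Sigma\leq\sigma$, with equality at
$z_0$, and $\nabla\sigma(z_0)=\nabla_zI_{z_0}(v_0)=0$ by the computation
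in~\eqref{gradsigma}. Hence
\[
\Sigma(z_0)-\Sigma(z_0-\lambda e)\geq
\sigma(z_0)-\sigma(z_0-\lambda e)=o(\lambda),
\]
and the choice $z=z_0-\lambda e$ proves~\eqref{clarke}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abc}
A.~Ambrosetti, M.~Badiale, S.~Cingolani,
\emph{Semiclassical states of nonlinear Schr\"odinger equations},
Arch. Rational Mech. Anal. \textbf{140} (1997), 285--300.

\bibitem{ag}
G.C.~Anthal, P.~Garain,
\emph{Pohozaev-type identities for classes of quasilinear elliptic local
and nonlocal equations and systems, with applications},
arXiv:2506.08667.

\bibitem{berlio}
H.~Berestycki, P.-L.~Lions,
\emph{Nonlinear scalar field equations, I. Existence of a ground state},
Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem{bk}
H.~Brezis, T.~Kato,
\emph{Remarks on the Schr\"odinger operator with singular complex
potentials}, J. Math. Pures Appl. \textbf{58} (1979), 137--151.

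\bibitem{bjm}
J.~Byeon, L.~Jeanjean, M.~Mari\c s,
\emph{Symmetry and monotonicity of least energy solutions},
arXiv:0806.0299.

\bibitem{clarke}
F.H.~Clarke, \emph{Optimization and nonsmooth analysis},
Wiley, New York, 1983.

\bibitem{cgm}
S.~Coleman, V.~Glaser, A.~Martin,
\emph{Action minima among solutions to a class of Euclidean scalar field
equations}, Comm. Math. Phys. \textbf{58} (1978), 211--221.

\bibitem{danskin}
J.M.~Danskin, \emph{The theory of max-min, with applications},
SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem{dms}
M.~Degiovanni, A.~Musesti, M.~Squassina,
\emph{On the regularity of solutions in the Pucci-Serrin identity},
Calc. Var. Partial Differential Equations \textbf{18} (2003), 317--334.

\bibitem{js}
L.~Jeanjean, M.~Squassina,
\emph{Existence and symmetry of least energy solutions for a class of
quasi-linear elliptic equations}, arXiv:0806.0955.

\bibitem{lions}
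P.-L.~Lions,
\emph{The concentration-compactness principle in the calculus of
variations. The locally compact case, parts 1 and 2},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984),
109--145 and 223--283.

\bibitem{moser}
J.~Moser,
\emph{On Harnack's theorem for elliptic differential equations},
Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{pompsec}
A.~Pomponio, S.~Secchi,
\emph{On a class of singularly perturbed elliptic equations in
divergence form: existence and multiplicity results},
arXiv:math/0303202.

\bibitem{ps}
P.~Pucci, J.~Serrin, \emph{A general variational identity},
Indiana Univ. Math. J. \textbf{35} (1986), 681--703.

\bibitem{ss}
S.~Secchi, M.~Squassina,
\emph{On the location of concentration points for singularly perturbed
elliptic equations}, arXiv:math/0306287.

\bibitem{serrin}
J.~Serrin, \emph{Local behavior of solutions of quasi-linear equations},
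Acta Math. \textbf{111} (1964), 247--302.

\bibitem{wagner}
A.~Wagner, \emph{Poho\v zaev's identity from a variational viewpoint},
J. Math. Anal. Appl. \textbf{266} (2002), 149--159.

\bibitem{wang}
X.~Wang,
\emph{On concentration of positive bound states of nonlinear
Schr\"odinger equations}, Comm. Math. Phys. \textbf{153} (1993),
229--244.

\bibitem{wangzeng}
X.~Wang, B.~Zeng,
\emph{On concentration of positive bound states of nonlinear
Schr\"odinger equations with competing potential functions},
SIAM J. Math. Anal. \textbf{28} (1997), 633--655.

\bibitem{weizhou}
Y.~Wei, X.~Zhou,
\emph{Pohozaev identities for weak solutions of Grushin type
$p$-sub-Laplacian equation via domain variations}, arXiv:2507.19913.

\bibitem{zhang}
Y.R.-Y.~Zhang,
\emph{Critical $p$-Laplace equations with monotone coefficients:
Liouville classification and a Schoen-type Harnack inequality},
arXiv:2608.09113.

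\end{thebibliography}

\end{document}
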